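\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\T{{\cal T}}
\def\cC{{\cal C}}
\def\cL{{\cal L}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Path Integral Complexity of Kasner Singularities\\ in All Dimensions and at All Tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the homogeneous holographic path integral optimization in Kasner-AdS for every boundary dimension $d\geq3$, every allowed tension $T$, and both time-like and space-like surfaces. When its infrared end is left free, the optimized surface exists, is unique, and approaches a cone. The resulting complexity has a sharp transition. Up to a critical tension it decreases all the way to the cutoff singularity. Beyond that tension it has exactly one minimum and then rises. The critical value is $|T_c|=\frac{d-2}{2}\exp\left(d+\frac1{d-1}+\vartheta\right)$ with $|\vartheta|<50e^{-2d}$. We also extend the known tensionless $d=3$ solution, which obeys a different infrared condition, to all $d$ and $T$, and show that for $d\geq3$ the Neumann boundary condition has no solution.
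\end{abstract}

\section{Introduction and Summary}

Path integral optimization \cite{PIO} assigns a complexity to a CFT state by finding the cheapest background metric on which a path integral prepares it. In the holographic version \cite{HH} one evaluates a Hartle-Hawking wavefunction on the region between the cutoff boundary $\Sigma$ and a bulk surface $Q$ of tension $T$, and extremizes over $Q$. The on-shell action defines the holographic path integral complexity (HPIC).

Cosmological singularities are a natural test of any notion of complexity. In the Kasner-AdS backgrounds \cite{DMNT}, the leading ultraviolet terms of the volume and action proposals decrease towards the singularity \cite{BR,BRR}. The volume proposal was later studied numerically in \cite{NSY}. The HPIC of these backgrounds was introduced by Caputa, Das and Das \cite{CDD}, who showed that the action of a homogeneous $Q$ is independent of the Kasner exponents. They solved the optimization in $d=2$, where the bulk is locally $AdS_3$. There the complexity falls near the singularity, and their plots show an intermediate window of non-monotonicity for $|T|\gtrsim12.7$. Curvature singularities require $d\geq3$. In that range they found a space-like solution for $d=3$ at $T=0$ and to first order in $T$, and asked whether some other solution obeys the Neumann condition. We know of no later solution in higher dimensions or at finite tension.

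In this paper we treat all $d\geq3$ and all tensions. Scale invariance reduces the optimization to a flow in a plane, which can be controlled without numerics. The flow shows that regularity at infinity does not determine $Q$. We therefore leave the far end of $Q$ free, a condition obeyed by the solutions in pure AdS and in $d=2$. Let $Q$ meet $\Sigma$ at time $t_0$, with $|t_0|$ at least the cutoff $\epsilon$. Our results are the following.

\begin{enumerate}
\item For each causal type, tension and $t_0$ there is exactly one admissible solution with a free end (admissibility is defined in section \ref{sec:IR}). It approaches a cone $|t|=x_*z$ whose slope is the root of a cubic condition. All other admissible solutions become null at infinity.

\item For each causal type there is a critical tension
\be\label{main}
|T_c|=\frac{d-2}{2}\exp\Big(d+\frac{1}{d-1}+\vartheta\Big),\qquad |\vartheta|<50\,e^{-2d}.
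\ee
For $|T|\leq|T_c|$ the HPIC strictly decreases as $|t_0|$ decreases to $\epsilon$. For $|T|>|T_c|$ it has exactly one minimum, at $|t_0|/\epsilon=\frac{1}{d-1}\log|T|+O(1)$, and it \emph{increases} from there to the cutoff singularity. In both cases it stays finite at $|t_0|=\epsilon$. The first behaviour extends the conclusion of \cite{CDD}, and the second shows where that conclusion fails.

\item The $d=3$ solution of \cite{CDD} instead has its far end fixed on the light cone $|t|=z$. For every $d\geq3$ and $T\leq0$ there is a unique admissible space-like surface of this kind. Its complexity diverges logarithmically to $-\infty$ at the cutoff, and is strictly monotonic for $|T|\leq(d-1)\sinh(d-\frac54)$.

\item For $d\geq3$ no surface of allowed tension, homogeneous or not, obeys the Neumann condition. This answers the question of \cite{CDD} in the negative.
\end{enumerate}

The closest precedent for the first result concerns the volume proposal. Bolognesi, Rabinovici and Roy \cite{BRR} observed that one extremal slice in Kasner-AdS separates the asymptotically null ones, and suggested it as the natural choice. Our surface is the analogue for the HPIC. We work throughout with the semiclassical functional of \cite{CDD} on a fixed background and, except in result 4, with homogeneous surfaces.

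\section{Review of Holographic Path Integral Optimization in Kasner-AdS}

We write
\be
n=d-1\geq2,\qquad \tau=|t|,\qquad \T=-T .
\ee
The backgrounds solve Einstein-dilaton gravity with unit AdS radius, $R_{\mu\nu}=-d\,g_{\mu\nu}+\frac12\partial_\mu\Phi\partial_\nu\Phi$, and read
\be\label{metric}
ds^2=\frac{dz^2-d\tau^2+\sum_{i=1}^n\tau^{2p_i}dx_i^2}{z^2},\qquad \Phi=\alpha\log\tau,\qquad \sum_ip_i=1,\qquad\sum_ip_i^2=1-\frac{\alpha^2}2 .
\ee
The surface $\Sigma$ is $z=\epsilon$. The surface $Q$ is $z=f(\tau)$ for $\tau\geq\tau_0=|t_0|$, with $f(\tau_0)=\epsilon$. The total action $I$ consists of the bulk and Gibbons-Hawking terms, a Hayward term at the corner, and the tension term $I_T=\T\,{\rm Vol}(Q)/\kappa^2$. For either causal type it was evaluated in \cite{CDD} as
\be\label{action}
\frac{\kappa^2}{V_x}I=\int_{\tau_0}^{T_0}\frac{\tau\,d\tau}{f^d}\left[\frac{ff''}{1-f'^2}+\frac{ff'}{\tau}-n+\T\sqrt{|1-f'^2|}\right]+\frac{n(T_0^2-\tau_0^2)}{2\epsilon^d}+\frac{\tau_0\eta_0}{\epsilon^n}.
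\ee
Here $V_x$ is the comoving volume, $T_0$ is an infrared cutoff and $\eta_0$ is the boost angle at the corner. One extremizes $I$ over $f$, and the HPIC is the on-shell value of
\be
\cC=-(I-I_T).
\ee
Since $p_i$ and $\alpha$ are absent from \eqref{action}, our results hold for all the backgrounds \eqref{metric} at once.

To treat the two causal types together we introduce a local boost angle $\eta>0$ by $d\tau/dz=v=a/b$, where
\be
\begin{array}{lllll}
\text{time-like }Q:& s=+1,& a=\cosh\eta,& b=\sinh\eta,&\T>n,\\[2pt]
\text{space-like }Q:& s=-1,& a=\sinh\eta,& b=\cosh\eta,&\T\geq0 .
\end{array}
\ee
In both cases $a^2-b^2=s$, $a_\eta=b$, $b_\eta=a$ and $v_\eta=-s/b^2$. The ranges of $\T$ are those for which pure AdS has an optimized surface \cite{HH}. That surface is a plane with constant angle $\eta_A$, fixed by
\be
n\,a(\eta_A)=\T .
\ee
We use $\eta_A$ to label the tension, and set $y=na-\T$, so that $y>0$ means $\eta>\eta_A$.

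\section{Holographic Path Integral Complexity as a Planar Flow}

\subsection{The optimization equations}

Define the scale-free variables
\be
x=\tau/z,\qquad\rho=\log(z/\epsilon),\qquad x_0=\tau_0/\epsilon\geq1,
\ee
and let a dot denote $d/d\rho$. The first term of \eqref{action} is $\int\tau z^{-n}d\eta$. Integrating it by parts cancels the Hayward term and leaves $\tau z^{-n}\eta$ at the far end. This remainder is non-negative, and it vanishes as $T_0\to\infty$ on all the solutions below. In that limit
\be\label{CFU}
\frac{\kappa^2\epsilon^{n-1}}{V_x}I=\frac n2\Big(\frac{T_0^2}{\epsilon^2}-x_0^2\Big)+F,\qquad
\frac{\kappa^2\epsilon^{n-1}}{V_x}\cC=\frac n2\Big(x_0^2-\frac{T_0^2}{\epsilon^2}\Big)-F+\T U,
\ee
where
\be\label{FU}
F=\int_0^\infty e^{-(n-1)\rho}\,\ell\,d\rho,\qquad U=\int_0^\infty e^{-(n-1)\rho}\,\frac xb\,d\rho,\qquad
\ell=xg+1-\eta v,\qquad g=n\eta-\frac yb .
\ee
The quantity $V_x\epsilon^{1-n}U$ is the volume of $Q$. Note that $g_\eta=ay/b^2$ and $g(\eta_A)=n\eta_A$.

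The Lagrangian for $\tau(z)$ is $L=z^{-n}\ell$. Its derivatives with respect to the slope are $L_v=-z^{-n}\Pi$ and $L_{vv}=z^{-n}b^3D$, with
\be\label{PiD}
\Pi=\eta+sa(xy-b),\qquad D=x(na+y)-2b,\qquad\Pi_\eta=sbD .
\ee
The Euler-Lagrange equation is
\be\label{EL}
\dot\Pi=n\Pi-g .
\ee
Written out, it is the autonomous system
\be\label{flow}
\dot x=v-x,\qquad\dot\eta=\frac{N}{bD},\qquad N=(n+1)xay-b(na+y),
\ee
which is equivalent to the optimization equations of \cite{CDD}.

\subsection{The infrared condition}\label{sec:IR}

We call a surface \emph{admissible} if it extends to $z=\infty$ with $\eta>0$ and satisfies the Legendre condition $D>0$. The explicit $d=2$ and $d=3$ solutions of \cite{CDD} have this property. Stationary surfaces with $D<0$ are not considered here.

A variation of $Q$ produces the term $-z^{-n}\Pi\,\delta\tau$ at the far end. The state is specified on $\Sigma$ and supplies no data at $z=\infty$, so we require stationarity for arbitrary $\delta\tau$:
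\be\label{free}
\lim_{z\to\infty}z^{-n}\Pi=0 .
\ee
We call this a \emph{free end}. In pure AdS the corresponding momentum is conserved and proportional to $z^{-d}ay$, so the planes of \cite{HH} have a free end. The $d=2$ solutions of \cite{CDD} have $xy=b$, hence $\Pi=\eta\sim\log z$, and also satisfy \eqref{free}. The alternative of fixing the far end is taken up in section \ref{sec:null}.

\section{Optimized Surfaces for $d\geq3$}

\subsection{Conical solutions}

If $D>0$ then $na+y>0$, so $N$ can vanish only for $y>0$. There
\be
N=(n+1)ay\,(x-X),\qquad X(\eta)=\frac{b}{n+1}\Big(\frac ny+\frac1a\Big).
\ee
We have $(n+1)X_\eta=n(ns-\T a)/y^2+s/a^2$, which is negative. This is evident for $s=-1$. For $s=+1$, with $a_A=\T/n>1$, it follows from $(aa_A-1)/(a-a_A)^2>1/(a-a_A)>1/a^2$. Thus $X$ decreases from $+\infty$ at $\eta_A$ to $2/d$ at infinity. Moreover
\be\label{DX}
D\big|_{x=X}=\frac{b\,[(y-a)^2+(n^2-1)a^2]}{(n+1)ay}>0,
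\ee
so $D>0$ whenever $x\geq X$.

A fixed point of \eqref{flow} is a cone $\tau=x_*z$. On the curve $x=v$ one finds
\be\label{cubic}
bN=(na^2+s)y-nab^2=(na^2+s)\,[\Theta(a)-\T],\qquad\Theta(a)=na\,\frac{(n-1)a^2+2s}{na^2+s}.
\ee
A zero with $y>0$ requires $na^2+s>0$. On that range
\be
\frac{d\Theta}{da}=n\,\frac{n(n-1)a^4+s(n-3)a^2+2}{(na^2+s)^2}>0,
\ee
because $(n-3)^2<8n(n-1)$. For $s=+1$, $\Theta$ runs from $n$ to $\infty$, and for $s=-1$ from $-\infty$ to $\infty$. Every allowed tension therefore has exactly one admissible cone,
\be
\Theta(a_*)=\T,\qquad x_*=a_*/b_*,\qquad\eta_*>\eta_A .
\ee
For example, at $T=0$ it is $|t|=\sqrt{2/d}\;z$. Equation \eqref{cubic} also shows that $v-X$ has a simple zero at $\eta_*$, with
\be\label{vX}
v<X\quad(\eta_A<\eta<\eta_*),\qquad v>X\quad(\eta>\eta_*).
\ee

\subsection{Existence}

At the cone, with $c=(n+1)ay/(bD)>0$, the linearized flow is
\be
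\delta\dot x=-\delta x+v_\eta\,\delta\eta,\qquad\delta\dot\eta=c\,(\delta x-X_\eta\,\delta\eta).
\ee
Its determinant $c(X_\eta-v_\eta)$ is negative, so the cone is a saddle. If $\lambda<0$ is the stable eigenvalue, the stable direction has $\delta x/\delta\eta=X_\eta+\lambda/c<X_\eta$. The two branches of the stable manifold thus begin in the regions
\be
B_+=\{\eta_A<\eta<\eta_*,\ x>X\},\qquad B_-=\{\eta>\eta_*,\ x<X\}.
\ee

We follow them backwards in $\rho$. In $B_+$ we have $D>0$ and $\dot x<0<\dot\eta$. On its boundary $x=X$ we have $\dot\eta=0$ and $\dot x<0$, so a backward orbit cannot leave. There is no second fixed point, so $x$ increases to infinity along this branch.

In $B_-$, as long as $D>0$, we have $\dot\eta<0<\dot x$, and a backward orbit again cannot cross $x=X$. For space-like $Q$ this branch lies in $x<x_*<1$ and is not needed. For time-like $Q$ we have $x_*>1$. In the part $x\geq1$ of $B_-$, $D>na-2b>0$, and $\eta$ is bounded because $X(\infty)<1$. The branch therefore reaches $x=1$.

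The stable manifold thus contains a graph
\be\label{graph}
\eta=\bar\eta(x)>\eta_A,\qquad x\geq\min(1,x_*),\qquad k\equiv-\frac{d\bar\eta}{dx}>0,
\ee
on which $D>0$. By the stable manifold theorem with parameters, $\bar\eta$ is analytic in $x$ and $\T$. The first linearized equation gives a fact that we will use repeatedly,
\be\label{vprime}
\frac{dv}{dx}\Big|_{x_*}=1+\lambda<1 .
\ee
For any $x_0\geq1$, the orbit through $(x_0,\bar\eta(x_0))$ is an admissible surface that tends to the cone. Along it $\Pi$ is bounded, so \eqref{free} holds.

\subsection{Uniqueness}

Take any admissible solution other than the cone itself. At a zero of $N$ we have $\dot N=(n+1)ay(v-X)$. By \eqref{vX}, $\eta(\rho)$ can have minima only above $\eta_*$ and maxima only below $\eta_*$. It therefore turns at most once, and has a limit as $\rho\to\infty$. There are three cases.

\emph{(i) $\eta\to0$.} For space-like $Q$ this gives $x\to0$ and $D\to-2$, which is not admissible. For time-like $Q$ we eventually have $y<0$, so $N<(n+1)xay$ and $D<2nax$. Then $\dot\eta<(n+1)y/(2nb)\to-\infty$, and $\eta$ reaches zero at finite $\rho$. This case cannot occur.

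\emph{(ii) The limit is finite and positive.} Then $x\to v$. Since $bD$ is bounded, $N$ must tend to zero. The limit point has $D\geq0$, hence $y>0$, so it is the cone. The solution lies on the stable manifold, and for $x_0\geq1$ it is the one just constructed.

\emph{(iii) $\eta\to\infty$.} Then $x\to1$ and the surface becomes null. Near $(x,e^{-\eta})=(1,0)$ the ratio $N/(bD)$ is analytic in these two variables, with value $n/2$. Hence $e^{-\eta}$ and $x-1$ decay exponentially and $\eta-n\rho/2$ converges. Since $\Pi\simeq s(n-1)e^{2\eta}/4$, the limit in \eqref{free} is not zero.

This proves result 1. Case (iii) does occur. The region $\eta>\eta_*$, $x>X$ is invariant under the forward flow, and in it $0<\dot\eta<(n+1)v/2$ by \eqref{DX}. Every $x_0\geq1$ therefore carries a continuum of regular, asymptotically null solutions, which is why an infrared condition is needed.

\section{Holographic Path Integral Complexity for $d\geq3$}

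All quantities are now evaluated on the graph \eqref{graph}, and a prime means $d/dx$. In particular $v'=sk/b^2$. We use the operator
\be
\cL_\mu\psi=\mu\psi-(v-x)\psi',\qquad(\cL_\mu\psi)'=\cL_{\mu+1-v'}\psi'+\mu'\psi .
\ee
Along the flow $\cL_\mu\psi=\mu\psi-\dot\psi$, and every orbit tends to $x_*$. So if $\mu(x_*)>0$,
\be\label{max}
\psi(x_0)=\int_0^\infty d\rho\;e^{-\int_0^\rho\mu}\;\cL_\mu\psi .
\ee
Thus $\psi$ inherits the sign of $\cL_\mu\psi$. If $\mu\geq\mu_0>0$, then $|\psi|\leq\sup|\cL_\mu\psi|/\mu_0$, with the supremum taken between $x_0$ and $x_*$. By \eqref{vprime}, each $\mu$ used below is positive at $x_*$.

\subsection{The on-shell action}

Let
\be
P(x)=\Pi(x,\bar\eta(x)),\qquad m=\bar\eta-P,\qquad j=-P' .
\ee
Equation \eqref{EL} becomes $\cL_nP=g$. We claim that
\be\label{HJ}
F=\frac{\ell+P\,(v-x)}{n-1}=x\bar\eta+\frac{m}{n-1}\Big(x-\frac1v\Big),\qquad F'=P .
\ee
To see this, note that at fixed $x$ and $P$
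\be\label{stat}
\partial_\eta(\ell+Pv)=s\,(\Pi-P)/b^2,
\ee
which vanishes on the graph. The $x$-derivative of the middle expression in \eqref{HJ} is then $[g-P+(v-x)P']/(n-1)=P$. That expression therefore solves $\cL_{n-1}F=\ell$, and by \eqref{max} it equals the integral \eqref{FU}. So the action is an elementary function of $x_0$ and the corner angle.

Differentiating $\cL_{n-1}F=\ell$ with respect to $\T$, and using \eqref{stat} again, gives $\cL_{n-1}\partial_\T F=x/b$. Hence $U=\partial_\T F$. With $u=U'=\partial_\T P$ and $q=\T u$, the rate of change of the complexity is
\be\label{rate}
\Gamma(x,\T)\equiv\frac{\kappa^2\epsilon^n}{V_x}\frac{d\cC}{d|t_0|}=nx-P+q,\qquad x=x_0 .
\ee
The complexity decreases towards the singularity where $\Gamma>0$. Both $\cC$ and $\Gamma$ are analytic on $x\geq1$, including the endpoint.

\subsection{Exact identities and signs}

From \eqref{PiD}, its derivative along the graph, and $\cL_nP=g$, we have
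\be\label{ids}
xy=b-\frac{sm}a,\qquad D=\T x-\frac{2sm}{a},\qquad bDk=ay+sj,\qquad nm=\frac yb+(v-x)j .
\ee
Differentiating $\cL_nP=g$ and $\cL_{n-1}U=x/b$ gives
\be\label{ju}
\cL_{n+1-v'}\,j=\frac{ayk}{b^2},\qquad\cL_{n-v'}\,u=\frac1b+\frac{xak}{b^2}.
\ee
Since $g>n\eta_A$, it follows from \eqref{max} that at all tensions
\be\label{signs}
P>\eta_A,\qquad j>0,\qquad u>0 .
\ee
We also have $m>0$. At the cone $m=y/(nb)>0$. At a zero of $m$ we would have $xy=b$, $D=\T x$ and $N=b(a-y)$, so that
\be
\dot m=\frac{N}{bD}-\frac yb=-\frac{(n-1)a}{D}<0 .
\ee
An orbit starting with $m\leq0$ could then never reach the cone.

For the dependence on the tension, $u=\partial_\T P$ and \eqref{PiD} give $bD\,\partial_\T\bar\eta=ax+su$. Differentiating $\cL_{n-1}U=x/b$ then yields
\be\label{J}
\cL_{n-1}\,\partial_\T U=-J,\qquad J=\frac{(ax+su)^2}{b^3D}\geq0 .
\ee

\subsection{Optimality}

Our solution is more than a stationary point, as the classical Weierstrass argument \cite{GF} shows. Fix $x$ and regard $\ell+P(x)v$ as a function of $\eta$. Its derivative is \eqref{stat}, and $\partial_\eta(s\Pi)=bD$.

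For time-like $Q$ with $x\geq1$, we have $\Pi\leq\eta-ab<0<P$ when $\eta\leq\eta_A$, and $D>0$ when $\eta\geq\eta_A$. So $\bar\eta(x)$ is the global minimum. For space-like $Q$ with $x\geq x_*$, we have $nx>1$, so $D$ increases with $\eta$. Then $\bar\eta(x)$ is the minimum over the interval where $D>0$. In either case $\ell+P(v-x)\geq(n-1)F$, which along any competing surface reads
\be
e^{-(n-1)\rho}\,\ell\;\geq\;-\frac{d}{d\rho}\Big[e^{-(n-1)\rho}F(x)\Big].
\ee
By \eqref{signs}, $F$ grows at most linearly in $x$. Integrating, any competitor with the same $x_0$ and with $\tau z^{-n}\to0$ has action at least $F(x_0)$, with equality only for our solution.

Time-like surfaces with $\eta>0$ never leave $x\geq1$, so for them this covers all such competitors. In the space-like case it covers all admissible competitors that do not cross the cone.

\section{Time Dependence and the Critical Tension}

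To find the sign of $\Gamma$ we need bounds that hold for all $x$ and $d$. Set
\be
\delta=1/\sinh^2\eta_A,\qquad r=y/\T,\qquad na=(1+r)\T .
\ee
On the graph $a^2,b^2\geq1/\delta$, and $\T a,\T b\geq2/\delta$. Each of $v$, $1/v$ and $1/x$ is at most $\sqrt{1+\delta}$.

\subsection{Bounds on the rate}

Assume $\cosh\eta_A\geq3$. Then $\delta\leq1/8$ and $\sqrt{1+\delta}<1.061$. We first show that
\be\label{apriori}
r<1.1,\qquad m,\,j<\tfrac34,\qquad k,\,xk<1.2 .
\ee

\emph{Time-like $Q$.} By \eqref{ids}, $y<b<a$. Hence $\T>a$ and $r<1$. Then
\be
m<\bar\eta-\eta_A=\int v\,\frac{da}{a}<1.061\log2<\tfrac34 .
\ee
So $D>0.9\,\T x$, and \eqref{ids} gives $k\leq xk<\frac{10}9(1+j/16)$. At the cone, \eqref{ju} and \eqref{vprime} give $2j<1.061\,k$, whence $j<0.62$ there. At any point where $j=\frac34$ we have $k<1.2$ and
\be
\dot j=(n+1-v')j-vk\,y/b>2.85\cdot\tfrac34-1.28>0 .
\ee
An orbit with $j\geq\frac34$ could not reach the cone, so $j<\frac34$ everywhere, and $xk<1.2$ follows.

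\emph{Space-like $Q$.} Here $\eta\leq\eta_*$, so by \eqref{cubic}
\be
r\leq\frac{a_*^2+1}{(n-1)a_*^2-2}.
\ee
For $n\geq3$ this is at most $9/14$. For $n=2$, \eqref{cubic} gives $a_*^2>\T^2\geq32$, so $r<1.1$. Next, $D>\T x$ and $bDk<ay$ give $xk<r$, hence $k<1.2$. Also $y/b<nr/(1+r)<0.53\,n$. Since $v\leq x$, the last identity in \eqref{ids} gives $m<0.53$. Finally \eqref{ju} gives $j<1.2\cdot0.53\,n/(n+1)<\frac34$. This proves \eqref{apriori}.

To bound $P$, write
\be
\frac gn-\eta_A=\int_{a_A}^av^3\,\frac{a-a_A}{a^2}\,da\leq(\max v^3)\Big[\log(1+r)-\frac r{1+r}\Big],\qquad a_A=\T/n .
\ee
For time-like $Q$ this is below $(9/8)^{3/2}(\log2-\frac12)<0.231$. For space-like $Q$ it is below $\log2.1-\frac{11}{21}<0.22$. Therefore
\be\label{Pb}
0<P-\eta_A<0.231 .
\ee

To bound $q$, let $Z=\T U-x$, so that $Z'=q-1$. The first identity in \eqref{ids} gives
\be\label{Z}
\cL_{n-1}Z=sS,\qquad S=(nx+1)\sigma+m\omega,\qquad\sigma=s(v-1)=\frac{e^{-\eta}}b,\qquad\omega=\frac1{ab}.
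\ee
Hence $\cL_{n-v'}Z'=sS'$, where
\be
S'=n\sigma+\frac{(nx+1)k}{b^2}+(j-k)\,\omega+mk\Big(\frac1{a^2}+\frac1{b^2}\Big).
\ee
The condition $D>0$ implies $nx>b/a$, so $S'>0$. From $\sigma<\delta/2$ and \eqref{apriori} we get $S'<(1.7n+3.75)\delta$. Since $n-v'>n-0.15$,
\be\label{qb}
0<s(q-1)<4\delta .
\ee
Together with \eqref{Pb} this gives, for all $x\geq1$ and all $d\geq3$,
\be\label{Gb}
\big|\,\Gamma-(nx+1-\eta_A)\,\big|<0.231+4\delta .
\ee

\subsection{Monotonicity of the rate}

Now assume $\eta_A\geq5/2$. Then $\delta<1/36$, $\sqrt{1+\delta}<1.014$ and $\T x/D<1.022$. Differentiating $bDk=ay+sj$ gives
\be
k'=-\frac{2k(na+y)}D+k^2\Big[v+\frac{2(nxb-a)}D\Big]+\frac{sj'}{bD}.
\ee
The first two terms have opposite signs. After multiplication by $x$, their magnitudes are at most
\be
2k(1+2r)\frac{\T x}D<7.85\qquad\text{and}\qquad xk^2\Big[v+\frac{2(1+r)}v\,\frac{\T x}D\Big]<7.73 .
\ee
So $|k'|$ and $x|k'|$ are both below $8+\delta|j'|$.

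Differentiating the first equation of \eqref{ju} gives
\be
\cL_{n+2-2v'}\,j'=v''j+g_\eta k'-g_{\eta\eta}k^2,\qquad v''=s\,\frac{k'+2vk^2}{b^2}.
\ee
By \eqref{ids}, $y/b<1.036$. Hence $g_\eta=vy/b<1.051$, and $g_{\eta\eta}=nv-(2v^2-1)y/b$ lies between $0$ and $1.014\,n$. The right-hand side is thus at most $1.08|k'|+1.5\,n$ in magnitude. Let $M$ be the maximum of $|j'|$ between $x_0$ and $x_*$. Then \eqref{max} gives $(n+1.9)M\leq1.08(8+M/36)+1.5\,n$, and therefore
\be
|j'|<4,\qquad|k'|,\ x|k'|<9 .
\ee
For the ingredients of $S$ this implies
\be
\begin{gathered}
\sigma'<1.2\,\delta,\qquad|\sigma''|,\ x|\sigma''|<12\,\delta,\qquad\omega'<2.4\,\delta,\qquad|\omega''|<24\,\delta,\\
|m'|=|j-k|<1.2,\qquad|m''|<13 .
\end{gathered}
\ee
So $|S''|<(14.4\,n+48.8)\delta$. From $\cL_{n+1-2v'}Z''=sS''+v''Z'$ and \eqref{qb} we obtain
\be
|q'|=|Z''|<\frac{14.4\,n+50.2}{n+0.9}\,\delta<28\,\delta<1 .
\ee
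Consequently
\be\label{Gx}
\partial_x\Gamma=n+j+q'>0 .
\ee

For the tension derivative, put $\beta=1/(\T ax)$ and write \eqref{J} as
\be
J=\frac x\T\cdot\frac{a^2}{b^3}\cdot\frac{(1+sq\beta)^2}{1-2sm\beta}.
\ee
The factor $a^2/b^3$ decreases with $\eta$, so it increases with $x$. We have $x\beta\leq\delta/2$ and $|x\beta'|=\beta\,|xk/v-1|\leq\beta<0.51\,\delta$. It follows that $|x(q\beta)'|<1.1\,\delta$ and $|x(m\beta)'|<\delta$. Hence $xJ'/J>1-5\delta>0$. Differentiating \eqref{J} gives $\cL_{n-v'}\partial_\T u=-J'<0$, and so
\be\label{GT}
\partial_\T\Gamma=\T\,\partial_\T u<0 .
\ee

\subsection{The critical tension}

We now combine these bounds for $x\geq1$, in three ranges of the tension.

\emph{Range $\cosh\eta_A\leq3$.} Since $\partial_\T P=u>0$, $P$ is at most its value at $\cosh\eta_A=3$. By \eqref{Pb},
\be\label{P2}
P<{\rm arccosh}\,3+0.231<2 .
\ee
As $nx\geq2$ and $q\geq0$, we get $\Gamma>0$.

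\emph{Range ${\rm arccosh}\,3\leq\eta_A\leq5/2$.} Here \eqref{Gb} gives $\Gamma>2.769-\eta_A-4/\sinh^2\eta_A$. This function is concave, and it exceeds $0.5$ and $0.15$ at the two endpoints. Again $\Gamma>0$.

\emph{Range $\eta_A\geq5/2$.} By \eqref{GT} and \eqref{Gb}, $\Gamma(1,\T)$ decreases strictly from a positive value to $-\infty$. It vanishes at a single tension $\T_c$. By \eqref{Gx}, $\Gamma>0$ for all $x>1$ when $\T\leq\T_c$. When $\T>\T_c$, $\Gamma$ changes sign exactly once, at a point $x_m>1$ with
\be
|(d-1)x_m+1-\eta_A|<0.35 .
\ee
This is the unique minimum of $\cC$.

It remains to locate $\T_c$. At $x=1$ the first and last identities in \eqref{ids} become
\be
\frac{2\T}{n-1}=e^\eta(1+s\zeta),\qquad\zeta=\frac{(n+1)e^{-2\eta}+2me^{-\eta}/a}{n-1},\qquad nm=1+s(j\sigma-m\omega).
\ee
Here $0<\zeta<1.5\,\delta$ and $|m-1/n|<0.375\,\delta$. Therefore
\be
\Big|P(1)-\log\frac{2\T}{n-1}+\frac1n\Big|<2\delta .
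\ee
At $\T_c$ we have $P(1)=n+q$, so $|P(1)-d|<4\delta$. Combining the two,
\be
\Big|\log\frac{2\T_c}{d-2}-d-\frac1{d-1}\Big|<6\delta .
\ee
By \eqref{Pb}, $\eta_A>d-0.343$ at this tension, so $\delta<8.1\,e^{-2d}$. This proves \eqref{main} and completes result 2. For either causal type, $14.6<\T_c<18.8$ in $d=3$ and $74.9<\T_c<77.5$ in $d=4$.

\section{Space-like Surfaces Asymptotic to the Light Cone}\label{sec:null}

The $d=3$, $T=0$ solution of \cite{CDD} is the hyperbola $z^2=\tau^2-{\rm const}$, which in our variables is $x=\coth\eta$. It has $\Pi=\eta-ab$ and violates \eqref{free}. It satisfies instead the Dirichlet condition
\be\label{dir}
\tau-z\to0\qquad(z\to\infty).
\ee
We now impose \eqref{dir} on space-like surfaces for any $d\geq3$, $\T\geq0$ and $x_0>1$.

An admissible solution obeying \eqref{dir} belongs to case (iii). Put $\xi=e^{-\eta}$ and $x=1+\chi\xi^2$. The flow becomes
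\be
\dot\xi=-\xi\dot\eta,\qquad\dot\chi=(2\dot\eta-1)\chi-\frac2{1+\xi^2},\qquad\dot\eta=\frac n2+O(\xi).
\ee
It has a saddle at $\xi=0$, $\chi=2/(n-1)$, with eigenvalues $-n/2$ and $n-1$. Exactly one orbit with $\xi>0$ tends to this saddle, and on it $\tau-z=z\chi\xi^2\sim z^{1-n}\to0$. Conversely, \eqref{dir} and $\xi^2\sim z^{-n}$ imply
\be
\tau-z=\int_z^\infty(1-v)\,dz\simeq\frac{2z\xi^2}{n-1},
\ee
so the solution is that orbit.

This orbit lies above the graph of $\bar\eta$, which it cannot cross. There $x>X$ and $x>1>v$, so $D>0$ and $\dot x<0<\dot\eta$. Followed backwards, it is a decreasing graph $\hat\eta(x)>\bar\eta(x)$ over all $x>1$. This gives existence and uniqueness.

Denote quantities on this graph by hats. The expression \eqref{HJ} gives $\hat F=\hat\eta+O(1)$ as $x\to1$. Hence $e^{-(n-1)\rho}\hat F\to0$, and the derivation of \eqref{HJ} goes through, with $\hat F'=\hat P$. The volume $\hat U$ is bounded near $x=1$, so
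\be
\frac{\kappa^2\epsilon^{n-1}}{V_x}\hat\cC=\frac12\log(x_0-1)+O(1)\qquad(x_0\to1).
\ee
The divergence found in \cite{CDD} for $d=3$ is thus present for all $d$ and $T$, with the same coefficient. Comparison with the previous sections shows that it comes from the condition \eqref{dir}.

Since $x/b$ increases along the graph and the flow preserves the order of points, $\hat U'\geq0$. Since $\Pi_\eta=-bD<0$ between the two graphs, $\hat P<P$. Therefore
\be
\hat\Gamma>nx-P(x).
\ee
By \eqref{Pb} and \eqref{P2}, the right-hand side is positive for all $x>1$ if $\eta_A\leq d-\frac54$. This proves result 3. At $d=3$, $T=0$ the rate is $\hat\Gamma=2x+x/(x^2-1)-{\rm arccoth}\,x$.\footnote{The rate printed in \cite{CDD} has $x$ in place of $2x$. The coefficient $d-1=2$ follows from \eqref{action}, and the conclusion drawn there is unaffected.}

\section{Lessons for Path Integral Tensor Networks}

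In \cite{HH,CDD} the surface $Q$ is read as a tensor network whose size is its volume. Two statements known in $d=2$ now hold in all dimensions for the surfaces with a free end. Since $u>0$, the volume strictly decreases towards the singularity at every tension, even where the complexity rises. And by \eqref{CFU} and \eqref{J}, $\partial_\T\cC\propto\T\,\partial_\T U\leq0$. The least complex network is therefore the null one reached as $\T\to\infty$. As this limit lies beyond $\T_c$, the reversal in result 2 concerns precisely the most optimized networks.

What does not carry over is the Neumann condition
\be\label{NBC}
K_{AB}-Kh_{AB}=-Th_{AB},\qquad\text{that is,}\qquad K_{AB}=\frac T{d-1}h_{AB}.
\ee
It is known that extremizing over embeddings is a different problem from imposing \eqref{NBC} \cite{Chandra}, and that \eqref{NBC} can be too restrictive on a fixed higher-dimensional background \cite{MCG}. Here the obstruction is local.

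Let $Q$ be any smooth non-null hypersurface, not necessarily homogeneous, that contains the corner $z=\epsilon$, $\tau=\tau_0$ and obeys \eqref{NBC}. Along the corner its unit normal is $\nu=z(b\,\partial_\tau+a\,\partial_z)$, where $a^2-b^2=\pm1$ and $a,b$ may depend on the $x_i$. The components of the extrinsic curvature along the corner are fixed by $\nu$:
\be
K^i{}_i=\nu\cdot\partial\log\frac{\tau^{p_i}}z=\frac{p_ib}{x_0}-a\qquad(\text{no sum}).
\ee

Suppose $b\neq0$ at some point. Then \eqref{NBC} forces $p_i=1/n$ for all $i$, so $\alpha^2=2(1-1/n)\neq0$. The contracted Codazzi equation together with \eqref{NBC} gives
\be
0=R_{\mu\lambda}\nu^\mu e^\lambda_A=\tfrac12(\nu\cdot\partial\Phi)\,\partial_A\Phi .
\ee
Since $\nu\cdot\partial\Phi=\alpha b/x_0\neq0$, the dilaton is constant on $Q$ near that point. So $Q$ is locally the slice $\tau=\tau_0$. But that slice has $K^z{}_z=0$ and $K^i{}_i\neq0$, contradicting \eqref{NBC}.

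Hence $b=0$ along the whole corner. Then $Q$ is time-like and tangent to $\Sigma$, with $|T|=d-1$, which lies outside the allowed range. This proves result 4. It includes the locally AdS case $p=(1,0,\dots,0)$, so the agreement between optimization and the Neumann condition in Kasner-AdS is special to $d=2$.

\begin{thebibliography}{99}

\bibitem{PIO} P.~Caputa, N.~Kundu, M.~Miyaji, T.~Takayanagi and K.~Watanabe, Phys. Rev. Lett. {\bf 119} (2017) 071602 [arXiv:1703.00456]; JHEP {\bf 11} (2017) 097 [arXiv:1706.07056].

\bibitem{HH} J.~Boruch, P.~Caputa and T.~Takayanagi, Phys. Rev. D {\bf 103} (2021) 046017 [arXiv:2011.08188]; J.~Boruch, P.~Caputa, D.~Ge and T.~Takayanagi, \emph{Holographic path-integral optimization}, JHEP {\bf 07} (2021) 016 [arXiv:2104.00010].

\bibitem{DMNT} S.~R.~Das, J.~Michelson, K.~Narayan and S.~P.~Trivedi, \emph{Time dependent cosmologies and their duals}, arXiv:hep-th/0602107.

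\bibitem{BR} J.~L.~F.~Barb\'on and E.~Rabinovici, \emph{Holographic complexity and spacetime singularities}, JHEP {\bf 01} (2016) 084 [arXiv:1509.09291].

\bibitem{BRR} S.~Bolognesi, E.~Rabinovici and S.~R.~Roy, \emph{On some universal features of the holographic quantum complexity of bulk singularities}, JHEP {\bf 06} (2018) 016 [arXiv:1802.02045].

\bibitem{NSY} K.~Narayan, H.~K.~Saini and G.~Yadav, \emph{Cosmological singularities, holographic complexity and entanglement}, JHEP {\bf 07} (2024) 125 [arXiv:2404.00761].

\bibitem{CDD} P.~Caputa, D.~Das and S.~R.~Das, \emph{Path integral complexity and Kasner singularities}, JHEP {\bf 01} (2022) 150 [arXiv:2111.04405].

\bibitem{GF} I.~M.~Gelfand and S.~V.~Fomin, \emph{Calculus of Variations}, Prentice-Hall (1963).

\bibitem{Chandra} A.~R.~Chandra, J.~de Boer, M.~Flory, M.~P.~Heller, S.~H\"ortner and A.~Rolph, \emph{Spacetime as a quantum circuit}, arXiv:2101.01185.

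\bibitem{MCG} R.-X.~Miao, C.-S.~Chu and W.-Z.~Guo, \emph{A new proposal for holographic BCFT}, arXiv:1701.04275.

\end{thebibliography}

\end{document}
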